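\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Ground state phases of one-dimensional multi-component attractive fermions at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Using a comparison principle for the zero temperature thermodynamic Bethe ansatz equations, we determine all phases of attractive $SU(\kappa)$ fermions in one dimension with pure Zeeman splitting, for every $\kappa$ and every interaction strength. Exactly $\kappa+\lfloor\kappa^{2}/4\rfloor$ of the $2^{\kappa}-1$ possible mixtures of bound states occur, and we list them. The critical fields at fixed density are given without expansion in the coupling. The three-phase picture known at strong coupling is shown to hold if and only if the coupling is at least a threshold, which is the root of an elementary equation. We also prove that no transition at fixed density has a square-root onset.
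\end{abstract}

\maketitle

\section{Introduction}

Fermions with a $\delta$-function attraction in one dimension (1D) are one of the few systems in which the competition between binding and a magnetic field can be followed exactly. In 1967, Yang \cite{Yang} and Gaudin \cite{Gaudin} solved the spin-1/2 problem. Sutherland \cite{Sutherland} extended the solution to $\kappa$ components, and Takahashi \cite{Takahashi1970} found the bound states of $m=1,\ldots,\kappa$ particles. The method of Yang and Yang \cite{YY1969} then led to thermodynamic Bethe ansatz (TBA) equations, first for $\kappa=2$ \cite{Takahashi1971,Lai} and later for general $\kappa$ in the work of Schlottmann \cite{Schlottmann}.

For $\kappa=2$ the ground state is paired, polarized or a mixture of the two \cite{Orso,Hu,Guan2007}. The saturation boundary is known in closed form \cite{Orso,GuanHo}, and the phase diagram has been observed with $^{6}$Li atoms \cite{Liao}. For larger $\kappa$ there are $2^{\kappa}-1$ conceivable mixtures of bound states. The strongly attractive regime was analyzed in Refs.~\cite{Guan2008,Guan2009,Guan2010}. Lee, Guan and Batchelor \cite{LGB} derived the TBA equations in the form used below. At strong coupling and for equally spaced Zeeman levels they found three phases, gave the critical fields through relative order $1/|c|$ in the kinetic terms, and obtained a linear field-dependent magnetization near the transitions.

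Beyond these limits, the phase diagram has been studied numerically for one $\kappa$ at a time. Kuhn and Foerster \cite{KF} treated $\kappa=3$, including a weak coupling expansion. Schlottmann and Zvyagin \cite{SZ} solved the equations numerically for $\kappa=4,6,8,10$ and found many further mixed phases (see also the review \cite{RMP}). To our knowledge, neither the list of phases for general $\kappa$ nor the range of validity of the three-phase picture has been established.

In this paper, we settle both questions. Result 1 shows that the sizes of the absent bound states always form one interval. Result 2 lists the phases. Result 3 gives the critical fields and a sharp criterion for the three-phase picture, and Result 4 excludes a square-root onset at any coupling. As in Refs.~\cite{LGB,KF,SZ}, the zero temperature TBA equations are the starting point. We do not rederive them from the Hamiltonian, but everything deduced from them is proved without approximation.

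Some of the tools are classical. The tridiagonal form of TBA equations is described in Takahashi's book \cite{book}. Positive resolvent kernels were used to control Bethe ansatz integral equations in Refs.~\cite{YY1966,LiebWu,DGK}. Our reflection argument adapts the moving plane method \cite{GNN} to the band index. The main new step is the inequality (\ref{Zpos}), which is obtained by lifting the equations to three dimensions.

\section{The Model}

With $\hbar=2m=1$, the Hamiltonian is
\begin{equation}
H=-\sum_{i=1}^{N}\frac{\partial^{2}}{\partial x_{i}^{2}}+2c\sum_{i<j}\delta(x_{i}-x_{j})-\sum_{m=1}^{\kappa-1}H_{m}(N^{m}-N^{m+1}),
\end{equation}
where $c<0$ and $N^{m}$ counts the fermions in hyperfine state $m$. We put $H_{0}=H_{\kappa}=0$ and assume that the level spacings $\Delta_{m}=2H_{m}-H_{m-1}-H_{m+1}$ are positive. Pure Zeeman splitting means $\Delta_{m}=\Delta$, that is, $H_{m}=m(\kappa-m)\Delta/2$.

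Momenta and densities are measured in units of $|c|/2$, and energies in units of $c^{2}/4$. The dimensionless coupling at density $n$ is then $|\gamma|=2/n$.

At $T=0$ the spin strings drop out of the attractive TBA equations of Ref.~\cite{LGB}, leaving
\begin{equation}
\varepsilon_{m}=e_{m}+\sum_{q=1}^{\kappa}K_{mq}\ast\varphi_{q},\qquad
e_{m}(k)=mk^{2}-m\mu-H_{m}-\frac{m(m^{2}-1)}{3}.
\label{TBA}
\end{equation}
Here $\varphi_{m}=\max(-\varepsilon_{m},0)$, and we also write $u_{m}=\max(\varepsilon_{m},0)$. The kernels are
\begin{equation}
A_{mq}=\delta_{mq}\delta+K_{mq}=\sum_{i=1}^{\min(m,q)}a_{m+q-2i},\qquad
a_{y}(k)=\frac{1}{\pi}\frac{y}{y^{2}+k^{2}},\qquad a_{0}=\delta .
\end{equation}
For a function $f_{m}$ attached to band $m$, let $f_{m}^{p}$ and $f_{m}^{h}$ be its restrictions to the particle region $\varepsilon_{m}<0$ and the hole region $\varepsilon_{m}\geq0$. The densities are
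\begin{equation}
n_{m}=\frac{1}{2\pi}\int\xi_{m}^{p}\,dk,\qquad n=\sum_{m}mn_{m},\qquad
\xi_{m}=m-\sum_{q}K_{mq}\ast\xi_{q}^{p},
\label{xi}
\end{equation}
where $\xi_{m}=2\pi(\rho_{m}+\rho_{m}^{h})$ is the dressed charge. Band $m$ is occupied if $\varepsilon_{m}$ is negative somewhere, and empty otherwise. A phase is labeled by its nonempty set $\mathcal{S}$ of occupied bands.

\section{The dressed energies: General fields}

\subsection{Tridiagonal form}

Let $x=e^{-|\omega|}$, so that $\widehat{a}_{y}=x^{y}$, and let $(Sv)_{m}=v_{m-1}$ with $v_{0}=0$. Then $\widehat{A}=LL^{T}$ with $L_{mi}=x^{m-i}$ for $i\leq m$. Since $L^{-1}=1-xS$,
\begin{equation}
\widehat{A}^{-1}=(1-xS^{T})(1-xS),\qquad A\geq1/4 .
\label{Ainv}
\end{equation}

Equation (\ref{TBA}) is the condition for $\varphi\geq0$ to minimize the strictly convex functional $\frac12\langle\varphi,A\varphi\rangle+\langle e,\varphi\rangle$. We may restrict $\varphi$ to a bounded interval outside which $e_{m}\geq0$. The solution therefore exists, is unique and even, and $\varphi$ depends continuously on $\mu$ and $H_{m}$ in $L^{2}$. It follows that $\varepsilon_{m}-e_{m}$ is real analytic in $k$ and depends continuously on the parameters in the supremum norm.

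Now write (\ref{TBA}) as $u-e=A\varphi$ and apply (\ref{Ainv}). Define positive kernels $s$ and $R$, each with integral $1/2$, by
\begin{equation}
s(k)=\frac{1}{4\cosh(\pi k/2)},\qquad \widehat{s}=\frac{x}{1+x^{2}},\qquad R=a_{1}\ast s,\qquad 1-\widehat{R}=\frac{1}{1+x^{2}} .
\end{equation}
Because $\int k^{2}s\,dk=1/2$, we have $e_{m}-s\ast(e_{m-1}+e_{m+1})=-\Delta_{m}/2$. With $u_{0}=e_{0}=0$ we obtain
\begin{align}
\varepsilon_{m}&=-\tfrac12\Delta_{m}-R\ast\varphi_{m}+s\ast(u_{m-1}+u_{m+1}),\qquad 1\leq m<\kappa,\label{tri1}\\
\varepsilon_{\kappa}&=e_{\kappa}+a_{1}\ast(u_{\kappa-1}-e_{\kappa-1}).\label{tri2}
\end{align}

\subsection{Comparison principle}

Consider functions $v_{1},\ldots,v_{r}$ on $\mathbb{R}$ or $\mathbb{R}^{3}$, split as $v_{m}^{h}=\theta_{m}v_{m}$ and $v_{m}^{p}=(1-\theta_{m})v_{m}$ with $0\leq\theta_{m}(k)\leq1$. Put $v_{0}^{h}=0$ and suppose that
\begin{equation}
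\begin{split}
v_{m}&=f_{m}+R\ast v_{m}^{p}+s\ast(v_{m-1}^{h}+v_{m+1}^{h}),\qquad m<r,\\
v_{r}&=f_{r}+R'\ast v_{r}^{p}+s'\ast v_{r-1}^{h},
\end{split}
\label{lin}
\end{equation}
where $R',s'\geq0$ have integrals at most $2/3$ and $1$. The difference of two dressed energies splits in this way, with $v^{h}$ the difference of their positive parts.

Assume that the negative parts $v_{m}^{-}$ are integrable. Let $X_{m}$, $Y_{m}$ and $F_{m}$ be the integrals of the negative parts of $v_{m}^{h}$, $v_{m}^{p}$ and $f_{m}$. Then
\[
X_{m}+\tfrac12Y_{m}\leq F_{m}+\tfrac12(X_{m-1}+X_{m+1}),\qquad
X_{r}+\tfrac13Y_{r}\leq F_{r}+X_{r-1}.
\]
Let $w_{m}=m(2r+1-m)/2$. Multiply the rows $m<r$ by $2w_{m}$ and the last row by $w_{r}$, and add. Every $X_{m}$ acquires the net coefficient 1, so
\begin{equation}
\sum_{m}\|v_{m}^{-}\|_{1}\leq6w_{r}\sum_{m}\|f_{m}^{-}\|_{1}.
\label{comp}
\end{equation}
In particular, $f\geq0$ implies $v\geq0$.

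We also need the Dirichlet problem
\begin{equation}
z_{m}-s\ast(z_{m-1}+z_{m+1})=f_{m},\qquad j<m<l,
\label{dir}
\end{equation}
with $z_{j}$ and $z_{l}$ given. It has a unique polynomially bounded solution, given by a Neumann series with positive kernels that is also bounded on $L^{1}$. For $f=0$ and $W=l-j$, the solution is $z_{m}=P^{W}_{l-m}\ast z_{j}+P^{W}_{m-j}\ast z_{l}$. Here
\begin{equation}
\widehat{P}^{W}_{y}=\frac{\sinh y\omega}{\sinh W\omega},\qquad
P^{W}_{y}(k)=\frac{1}{2W}\frac{\sin(\pi y/W)}{\cosh(\pi k/W)+\cos(\pi y/W)}
\label{P}
\end{equation}
is the Poisson kernel of a strip.

\subsection{Fermi seas and thresholds}

Let $\mathcal{D}=k^{-1}d/dk$ and regard $g_{m}=\mathcal{D}\varepsilon_{m}$ as a radial function on $\mathbb{R}^{3}$. The operator $\mathcal{D}$ maps $\cos\omega k$ to a multiple of $\sin(\omega k)/k$. It therefore turns a convolution on $\mathbb{R}$ into the convolution on $\mathbb{R}^{3}$ with the same Fourier multiplier, for which we keep the same symbol.

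The multipliers $e^{-y|\omega|}$, $1/\cosh\omega$ and $\sinh y\omega/\sinh W\omega$ are Laplace transforms in $\omega^{2}$ of Brownian exit time distributions. Hence $a_{y}$, $s$, $R$ and $P^{W}_{y}$ are positive mixtures of Gaussians, with the same total integral in either dimension.

From (\ref{TBA}), $g_{m}=2m-\sum_{q}K_{mq}\ast g_{q}^{p}$ on $\mathbb{R}^{3}$. The inversion (\ref{Ainv}) gives
\begin{equation}
g_{m}=R\ast g_{m}^{p}+s\ast(g_{m-1}^{h}+g_{m+1}^{h})\quad(m<\kappa),\qquad
g_{\kappa}=2+a_{1}\ast g_{\kappa-1}^{h}.
\label{g}
\end{equation}
The dressed charge obeys the same system on $\mathbb{R}$, with 2 replaced by 1. Both functions tend to positive constants at infinity, so (\ref{comp}) applies. Since the kernels are strictly positive,
\begin{equation}
0<g_{m}\leq2m,\qquad g_{\kappa}\geq2,\qquad \xi_{m}>0,\qquad\xi_{\kappa}\geq1 .
\label{bounds}
\end{equation}
Thus $\varepsilon_{m}$ increases strictly with $|k|$. Band $m$ is occupied precisely when $\varepsilon_{m}(0)<0$, and then it fills an interval $(-Q_{m},Q_{m})$. For an empty band we put $Q_{m}=0$.

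For $\mu'>\mu$, the difference $\varepsilon(\mu)-\varepsilon(\mu')$ solves (\ref{lin}) with the single source $f_{\kappa}=\mu'-\mu$. It is positive at infinity, and hence everywhere. So each $\varepsilon_{m}$ decreases strictly with $\mu$, and $\varepsilon_{\kappa}$ decreases at least at unit rate.

Put $V_{m}=P^{\kappa}_{m}\ast u_{\kappa}$. Equation (\ref{tri1}) gives $u_{m}\leq s\ast(u_{m-1}+u_{m+1})$, so (\ref{dir}) yields $u_{m}\leq V_{m}$ and
\begin{equation}
\varepsilon_{m}\leq V_{m}-\Delta_{m}/2,\qquad m<\kappa .
\label{upper}
\end{equation}
As $\mu\rightarrow\infty$, $u_{\kappa}$ decreases to zero and so does $V_{m}(0)$. As $\mu\rightarrow-\infty$, all bands are empty because $\varepsilon_{m}\geq e_{m}$. Each band therefore has a finite threshold $\mu_{m}^{c}$, continuous in the fields, and it is occupied if and only if $\mu>\mu_{m}^{c}$.

The density depends only on the Fermi points. Differentiating (\ref{xi}) and using the symmetry of $K$ gives
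\begin{equation}
\partial n/\partial Q_{m}=\xi_{m}(Q_{m})^{2}/\pi .
\label{dn}
\end{equation}
Outside the vacuum, $n$ is thus continuous and strictly increasing in $\mu$. It is unbounded because $n\geq\kappa Q_{\kappa}/\pi$. We may therefore use $n$ in place of $\mu$.

\section{The band pattern}

In this section we allow a quadratic Zeeman term,
\begin{equation}
\Delta_{m}=\Delta+\lambda(m-\kappa/2)>0,\qquad\lambda<2 .
\label{quad}
\end{equation}
Then $H_{m}$ is the value at $y=m$ of a polynomial $H(y)$ with $H'''=-\lambda$. We show that a new band never starts to fill between two empty neighbors.

\subsection{An inequality for the holes}

For a bounded radial function $f$ on $\mathbb{R}^{3}$, let $\mathcal{M}f(r)=3r^{-3}\int_{0}^{r}f(t)t^{2}dt$ be its mean over the ball of radius $r$. Put $Z[f]=f-\mathcal{M}f$.

If $f$ is smooth with compact support and $Y$ is a harmonic homogeneous quadratic polynomial, then
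\[
Y(\nabla)(\nabla^{2})^{-1}f=Z[f]\,Y(\mathbf{k})/r^{2}.
\]
The operator on the left commutes with convolutions. For the Gaussian $\Gamma=(4\pi\sigma)^{-3/2}e^{-r^{2}/4\sigma}$, the Funk--Hecke formula therefore gives $Z[\Gamma\ast f]=\widetilde{\Gamma}Z[f]$, where $\widetilde{\Gamma}$ has the kernel
\begin{equation}
\widetilde{\Gamma}(r,r')=\frac{4\pi r'^{2}}{(4\pi\sigma)^{3/2}}\,e^{-(r^{2}+r'^{2})/4\sigma}\,i_{2}\!\left(\frac{rr'}{2\sigma}\right).
\label{FH}
\end{equation}
The modified spherical Bessel function satisfies $z^{2}/15\leq i_{2}(z)\leq\sinh z/z$. So $\widetilde{\Gamma}$ is positive and $\widetilde{\Gamma}1\leq1$. Dominated convergence extends the identity to bounded $f$ and to mixtures of Gaussians. We denote the resulting operators by $\widetilde{s}$, $\widetilde{a}_{y}$ and $\widetilde{P}^{W}_{y}$.

Let $Z_{m}=Z[g_{m}^{h}]$, which vanishes for $r<Q_{m}$. For $r>Q_{m}$, equation (\ref{g}) gives
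\begin{equation}
\begin{split}
Z_{m}&=\widetilde{s}(Z_{m-1}+Z_{m+1})+R\ast g_{m}^{p}+\mathcal{M}(g_{m}^{p}-R\ast g_{m}^{p}),\qquad m<\kappa,\\
Z_{\kappa}&=\widetilde{a}_{1}Z_{\kappa-1}+\mathcal{M}g_{\kappa}^{p}.
\end{split}
\end{equation}
The ball of radius $r$ contains the whole integral of $g_{m}^{p}$, while the total integral of $R\ast g_{m}^{p}$ is only half as large. The source terms are therefore nonnegative, and they are positive if the band is occupied.

It follows that $b_{m}=\sup Z_{m}^{-}$ satisfies $b_{0}=0$, $2b_{m}\leq b_{m-1}+b_{m+1}$ and $b_{\kappa}\leq b_{\kappa-1}$. The increments of this nonnegative sequence are nondecreasing, the first is nonnegative and the last is nonpositive. So the sequence vanishes, and
\begin{equation}
Z_{m}\geq0\ \text{ for all }m,\qquad Z_{m}(r)>0\ \text{ for }r>Q_{m}\text{ if band $m$ is occupied}.
\label{Zpos}
\end{equation}

\subsection{Interpolation across the empty bands}

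Suppose that $\mu_{m}^{c}\leq\min(\mu_{m-1}^{c},\mu_{m+1}^{c})$ for some $1<m<\kappa$, and take $\mu=\mu_{m}^{c}$. Then $\varepsilon_{m}(0)=0$ and $\varepsilon_{m\pm1}(0)\geq0$. Let $j\leq m-2$ be the highest occupied band below $m$, with $j=0$ if there is none. There are two cases.

First suppose that some band above $m$ is occupied. Let $l\geq m+2$ be the lowest such band and put $W=l-j$. For real $j<y<l$ define
\begin{equation}
U(k,y)=P^{W}_{l-y}\ast u_{j}+P^{W}_{y-j}\ast u_{l}-B(y),
\end{equation}
where $B$ is $H$ minus its linear interpolant at $j$ and $l$. By (\ref{tri1}) and (\ref{dir}), $U(k,i)=\varepsilon_{i}(k)$ for integers $j<i<l$. The function $G(y)=U(0,y)$ extends continuously to $[j,l]$, with $G(j)=G(l)=0$.

Since $U+B$ is harmonic and $B$ is at most cubic, $G''''(y)=\partial_{k}^{4}U(0,y)$. A Taylor expansion in $k$ gives
\begin{equation}
\frac{r^{2}}{15}\,G''''(y)+O(r^{4})=Z[\mathcal{D}U](r)=\widetilde{P}^{W}_{l-y}Z_{j}+\widetilde{P}^{W}_{y-j}Z_{l}.
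\label{G4}
\end{equation}
Equations (\ref{FH}) and (\ref{Zpos}), with $i_{2}(z)\geq z^{2}/15$ and Fatou's lemma, show that $G''''>0$.

Now take the fourth divided difference of $G$ at $j,m-1,m,m+1,l$. Its weights have the signs $+,-,+,-,+$, and the values of $G$ are $0,\ \geq0,\ 0,\ \geq0,\ 0$. The divided difference is thus nonpositive, which contradicts $G''''>0$.

Next suppose that all bands above $j$ are empty. The relation $(1-xS)(u-e)=L^{T}\varphi$ shows that $\varepsilon_{i}(k)=U(k,i)$ for $i>j$, where now
\begin{equation}
U(k,y)=e_{y}(k)+a_{y-j}\ast(u_{j}-e_{j}),\qquad y>j,
\end{equation}
and $e_{y}$ is the polynomial in $y$ that interpolates $e_{m}$. Here $Z[\mathcal{D}U]=\widetilde{a}_{y-j}Z_{j}\geq0$, so $G''''\geq0$ as before. Since $u_{j}-e_{j}$ is integrable, $G'''(y)\rightarrow\lambda-2$ as $y\rightarrow\infty$. Hence $G'''<0$ throughout.

The third divided difference at $j,m-1,m,m+1$ has weights with the signs $-,+,-,+$ and values $0,\ \geq0,\ 0,\ \geq0$. It is nonnegative, which is again a contradiction.

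The sequence $\mu_{m}^{c}$ therefore has no interior local minimum, even in the weak sense. This proves the following.

\medskip\noindent\textbf{Result 1.} \emph{For the splittings (\ref{quad}), including pure Zeeman splitting,}
\begin{equation}
\mu_{m}^{c}>\min(\mu_{a}^{c},\mu_{b}^{c})\qquad\text{\emph{whenever} }1\leq a<m<b\leq\kappa .
\label{uni}
\end{equation}
\emph{At every chemical potential the empty bands form an interval of consecutive integers.}
\medskip

The constant 2 in (\ref{quad}) cannot be increased when $\kappa\geq3$. The first band to fill from the vacuum minimizes $-H_{m}/m-(m^{2}-1)/3$. For $\lambda>2$ this is a convex quadratic in $m$. Choosing $\Delta_{1}$ slightly below 2 places its minimum just above $m=3/2$, so pairs appear first.

\section{The phase diagram: Pure Zeeman splitting}

From now on $\Delta_{m}=\Delta$, unless stated otherwise.

\subsection{Reflection in the band index}

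Fix an integer $3\leq\nu\leq\kappa$. Put $r=\lceil\nu/2\rceil-1$ and $v_{i}=\varepsilon_{\nu-i}-\varepsilon_{i}$ for $1\leq i\leq r$. The terms $\Delta/2$ cancel in (\ref{tri1}), leaving
\[
v_{i}=R\ast v_{i}^{p}+s\ast(v_{i-1}^{h}+v_{i+1}^{h}),\qquad v_{0}^{h}=u_{\nu}\geq0 .
\]
We regard $v_{0}^{h}$ as a source. For even $\nu$ we have $v_{r+1}^{h}=0$, and the system has the form (\ref{lin}).

For odd $\nu$ we have $v_{r+1}^{h}=-v_{r}^{h}$, which has the wrong sign. In this case we divide the last equation by $1+\widehat{s}$ and obtain
\begin{equation}
v_{r}=(s_{3}+a_{1}\ast s_{3})\ast v_{r}^{p}+s_{3}\ast v_{r-1}^{h},\qquad
\widehat{s}_{3}=\frac{1}{1+2\cosh\omega}=\widehat{P}^{3/2}_{1/2}.
\end{equation}
The two kernels are positive, with integrals $2/3$ and $1/3$. The system again has the form (\ref{lin}).

In both cases $v_{i}\rightarrow+\infty$ for large $|k|$, so (\ref{comp}) gives $v_{i}\geq0$. The equations then imply
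\begin{equation}
v_{i}\geq s\ast v_{i-1}^{h}>0,
\label{vlow}
\end{equation}
with $s_{3}$ in place of $s$ in the last row when $\nu$ is odd. We conclude that
\begin{equation}
\varepsilon_{m}<\varepsilon_{m'}\quad\text{and}\quad\mu_{m}^{c}<\mu_{m'}^{c}\qquad\text{if }m<m'\text{ and }m+m'\leq\kappa .
\label{refl}
\end{equation}

\subsection{Large splitting}

Let $\Delta>2\kappa$ and suppose that $\mu_{\kappa}^{c}\leq\mu_{\kappa-1}^{c}$. At $\mu=\mu_{\kappa}^{c}$ let $j<\kappa-1$ be the highest occupied band, or $j=0$ if there is none. Then $u_{j}(0)=u_{\kappa}(0)=0$.

By (\ref{bounds}), $u_{i}(k)\leq u_{i}(0)+ik^{2}$. For $j<m<\kappa$, equation (\ref{tri1}) therefore gives
\[
u_{m}(0)\leq m-\tfrac12\Delta+\tfrac12[u_{m-1}(0)+u_{m+1}(0)].
\]
The sequence $u_{m}(0)$ is then strictly convex with zero end values. This is impossible because it is nonnegative. Together with (\ref{uni}), we obtain
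\begin{equation}
\mu_{1}^{c}<\mu_{2}^{c}<\cdots<\mu_{\kappa}^{c}\qquad\text{for }\Delta>2\kappa .
\label{large}
\end{equation}

\subsection{Small splitting}

We next show that
\begin{equation}
\mu_{\kappa+1-a}^{c}<\mu_{a}^{c}\qquad\text{for }1\leq a\leq\kappa/2\text{ and small }\Delta .
\label{small}
\end{equation}
For $m<\kappa$, equation (\ref{tri1}) gives $\sup\varphi_{m}\leq\frac12\Delta+\frac12\sup\varphi_{m}$, so $\varphi_{m}\leq\Delta$. Hence $u_{m}-s\ast(u_{m-1}+u_{m+1})\geq-\Delta$, and (\ref{dir}) yields
\begin{equation}
u_{m}\geq V_{m}-m(\kappa-m)\Delta .
\label{lower}
\end{equation}

Take $\mu=\mu_{a}^{c}$ and let $\Delta\rightarrow0$. By (\ref{upper}) and (\ref{lower}), $\Delta/2\leq V_{a}(0)\leq\kappa^{2}\Delta$. Since $u_{\kappa}\geq k^{2}-Q_{\kappa}^{2}$ by (\ref{bounds}), this forces $Q_{\kappa}\rightarrow\infty$. The case $a=1$ follows.

Now let $a\geq2$. The function $u_{\kappa}$ is even and is supported in $|k|\geq Q_{\kappa}$. So (\ref{P}) gives, uniformly on bounded sets,
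\begin{equation}
V_{m}(k)=C\sin(\pi m/\kappa)\cosh(\pi k/\kappa)\,[1+o(1)],
\label{Vas}
\end{equation}
where $C$ does not depend on $m$ and $C/\Delta$ stays between two positive constants. By (\ref{lower}) there is a $k_{0}$, independent of $\Delta$, such that $u_{m}\geq\Delta$ for $|k|\geq k_{0}$ and all $1\leq m<\kappa$.

Apply (\ref{vlow}) with $\nu=2a-1$. On $[k_{0},k_{0}+1]$ we have $v_{0}^{h}\geq\Delta$ and $v_{i}^{h}=v_{i}$. After $a-1$ steps we find a constant $c_{0}>0$, independent of $\Delta$, such that
\begin{equation}
\varepsilon_{a}(0)-\varepsilon_{a-1}(0)\geq c_{0}\Delta .
\label{gap}
\end{equation}

It remains to compare the bands $m$ and $\kappa-m$. For $0<m<\kappa$ put
\[
d_{m}=\varepsilon_{\kappa-m}-\varepsilon_{m},\qquad \beta_{m}=V_{\kappa-m}-V_{m},\qquad z_{m}=d_{m}-\beta_{m}.
\]
Write $d_{m}^{h}=\theta_{m}d_{m}$, where $\theta_{m}=1$ for $|k|>k_{0}$. The function $d^{h}-\beta$ solves (\ref{dir}) with zero boundary data and the integrable source $R\ast d^{p}-d^{p}$. So $z$ is integrable. With the same $\theta_{m}$, it solves (\ref{lin}) with $r=\kappa-1$, $R'=R$, $s'=s$ and
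\[
f_{m}=R\ast[(1-\theta_{m})\beta_{m}]-\sum_{i=m\pm1,\ 0<i<\kappa}s\ast[(1-\theta_{i})\beta_{i}].
\]
By (\ref{Vas}), $\beta_{m}=o(\Delta)$ on $[-k_{0},k_{0}]$. Thus $f$ is $o(\Delta)$ in both $L^{1}$ and $L^{\infty}$. Applying (\ref{comp}) to $z$ and $-z$ gives $\|z\|_{1}=o(\Delta)$. The kernels are bounded, so (\ref{lin}) gives $z_{m}(0)=o(\Delta)$, and hence $d_{m}(0)=o(\Delta)$.

Since $\varepsilon_{a}(0)=0$, equation (\ref{gap}) now shows that
\[
\varepsilon_{\kappa+1-a}(0)=\varepsilon_{a-1}(0)+d_{a-1}(0)\leq-c_{0}\Delta+o(\Delta)<0 .
\]
This proves (\ref{small}).

\subsection{The list of phases}

The phase with all bands occupied occurs at large $\mu$. By Result 1, every other phase has the form
\begin{equation}
\mathcal{S}_{j,t}=\{1,\ldots,j\}\cup\{\kappa-t+1,\ldots,\kappa\},\qquad j,t\geq0,\quad1\leq j+t\leq\kappa-1 .
\label{S}
\end{equation}
If $t\geq j+2$, then band $j+1$ is empty while the higher band $\kappa-j-1$ is occupied. This contradicts (\ref{refl}), so $t\leq j+1$.

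Conversely, all phases with $t=0$ occur by (\ref{large}). Let $1\leq t\leq j+1$, which implies $t\leq\kappa/2$. With the convention $\mu_{0}^{c}=-\infty$, consider the open subsets of $(0,\infty)$
\[
\mathcal{A}=\{\Delta:\mu_{\kappa-t+1}^{c}<\mu_{j+1}^{c}\},\qquad
\mathcal{B}=\{\Delta:\mu_{j}^{c}<\mu_{\kappa-t}^{c}\}.
\]
By (\ref{uni}), both $\mu_{j+1}^{c}$ and $\mu_{\kappa-t}^{c}$ exceed $\min(\mu_{j}^{c},\mu_{\kappa-t+1}^{c})$. So the two sets cover $(0,\infty)$. The set $\mathcal{B}$ contains all large $\Delta$ by (\ref{large}). The set $\mathcal{A}$ contains all small $\Delta$ by (\ref{uni}) and (\ref{small}) with $a=t$. Since $(0,\infty)$ is connected, the sets intersect.

In the intersection, (\ref{uni}) shows that the thresholds of the bands $j+1,\ldots,\kappa-t$ all exceed $\max(\mu_{j}^{c},\mu_{\kappa-t+1}^{c})$. Just above this value of $\mu$ the phase is $\mathcal{S}_{j,t}$, by Result 1.

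For each value $i=j+t$ there are $\lfloor(i+1)/2\rfloor+1$ allowed values of $t$. Summing over $i=1,\ldots,\kappa-1$ and adding the full phase, we arrive at the classification.

\medskip\noindent\textbf{Result 2.} \emph{For pure Zeeman splitting and any $\kappa\geq2$, the phases are $\{1,\ldots,\kappa\}$ and the sets (\ref{S}) with $t\leq j+1$. Each occurs on an open set of the $(\mu,\Delta)$ plane, and no other occurs. Their number is}
\begin{equation}
\kappa+\lfloor\kappa^{2}/4\rfloor .
\label{count}
\end{equation}
\medskip

For $\kappa=4$ the eight phases are $\{1\}$, $\{4\}$, $\{1,2\}$, $\{1,4\}$, $\{1,2,3\}$, $\{1,2,4\}$, $\{1,3,4\}$ and $\{1,2,3,4\}$. These are the phases found numerically in Ref.~\cite{SZ}. For $\kappa=6$, 15 of the 63 mixtures occur, and for $\kappa=10$, 35 of 1023.

\section{The critical fields: Arbitrary coupling}

We now fix the density and put $Q=\pi n=2\pi/|\gamma|$.

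\subsection{Lower and upper critical fields}

For small $\Delta$ the gas is in the phase $\{\kappa\}$. Indeed, $\mu_{1}^{c}$ is the lowest threshold with $m<\kappa$ by (\ref{refl}), and the density there diverges with $Q_{\kappa}$ as $\Delta\rightarrow0$.

In this phase $u_{\kappa}$ is the solution of the one-band equation at density $n$, and it does not depend on $\Delta$. By (\ref{dir}), $\varepsilon_{m}=V_{m}-H_{m}$ for $m<\kappa$. This remains the solution until some $\varepsilon_{m}(0)$ reaches zero, and by (\ref{refl}) the first to do so is $\varepsilon_{1}(0)$. Therefore
\begin{equation}
H_{1}^{c1}=\frac{1}{2\kappa}\int\frac{\sin(\pi/\kappa)\,u_{\kappa}(k)}{\cosh(\pi k/\kappa)+\cos(\pi/\kappa)}\,dk .
\label{Hc1}
\end{equation}

In the phase $\{1\}$ we have $\mu+H_{1}=Q^{2}$ and $\varphi_{1}=\max(Q^{2}-k^{2},0)$. Direct integration gives $a_{b}\ast\varphi_{1}(0)=Q^{2}-bJ(b,Q)$, where
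\begin{equation}
J(b,Q)=\frac{2}{\pi}\left[Q+\frac{Q^{2}+b^{2}}{b}\arctan\frac{b}{Q}\right]-b
=\frac{4}{\pi}\int_{0}^{1}\left[Q-tb\arctan\frac{Q}{tb}\right]dt .
\label{J}
\end{equation}
For $m\geq2$ it follows that
\begin{equation}
\varepsilon_{m}(0)=\frac{m(m-1)}{2}\,[\Delta-D_{m}(Q)],\qquad
D_{m}(Q)=\frac{2(m+1)}{3}+\frac{2}{m}\left[Q^{2}+J(m-1,Q)\right].
\label{Dm}
\end{equation}
These $\varepsilon_{m}$ increase with $|k|$, because $\mathcal{D}\varepsilon_{m}\geq2m-2$. So the polarized state solves (\ref{TBA}) exactly when $\Delta\geq\max_{m}D_{m}$.

The function $Q-b\arctan(Q/b)$ is positive, decreasing and convex in $b$, with second derivative $2Q^{3}/(Q^{2}+b^{2})^{2}$. By (\ref{J}) the same properties hold for $J$. Hence $D_{m}$ is convex in $m$, and its maximum is attained at an end point:
\begin{equation}
H_{1}^{c2}=\frac{\kappa-1}{2}\max\{D_{2}(Q),D_{\kappa}(Q)\}.
\label{Hc2}
\end{equation}
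For small $Q$ this equals $(\kappa^{2}-1)/3+Q^{2}-4Q^{3}/[3\pi\kappa(\kappa-1)]+O(Q^{5})$, which is the strong coupling formula of Ref.~\cite{LGB}.

\subsection{The three-phase regime}

Let $\kappa\geq3$ and define
\begin{equation}
F(Q)=D_{\kappa}-D_{2}=\frac{2(\kappa-2)}{3}-\frac{\kappa-2}{\kappa}Q^{2}-J(1,Q)+\frac{2}{\kappa}J(\kappa-1,Q).
\label{F}
\end{equation}
From $\partial_{Q}J=(4Q/\pi b)\arctan(b/Q)$ we find $0<\partial_{Q}^{2}J<2/b$. Hence
\[
F''<-\frac{2(\kappa-2)}{\kappa}+\frac{4}{\kappa(\kappa-1)}\leq0,
\]
so $F$ is concave. Also $F(0)=2(\kappa-2)/3>0$.

We claim that $F((\kappa-1)/2)<0$. For $\kappa=3$ this follows from $J(1,1)=2/\pi$ and $J(2,1)<0.4$. For $\kappa\geq4$ and $Q\geq1$, the monotonicity of $J$ in each variable gives $F\leq(\kappa-2)[2/3-(Q^{2}+2/\pi)/\kappa]$. This is negative at $Q=(\kappa-1)/2$. So $F$ has a unique positive root $Q^{\ast}$, and
\begin{equation}
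Q^{\ast}<\frac{\kappa-1}{2}.
\label{Qstar}
\end{equation}

Suppose first that $Q>Q^{\ast}$. By convexity, $D_{m}<D_{2}$ for all $m\geq3$. For $\Delta$ slightly below $D_{2}$, these bands remain empty by continuity, but the gas is no longer polarized. The phase $\{1,2\}$ therefore occurs.

Suppose now that $Q\leq Q^{\ast}$, and that for some $\Delta$ one of the bands $2,\ldots,\kappa-1$ is occupied. At fixed $\Delta$, lower $\mu$ to the smallest threshold among these bands, say that of band $m$. The new density is below $Q^{\ast}/\pi$ and $\varepsilon_{m}(0)=0$. Band 1 is occupied by (\ref{refl}), and the only other band that can be occupied is $\kappa$.

Equation (\ref{xi}) gives $n_{1}\geq Q_{1}/\pi-n_{\kappa}$, and $\xi_{\kappa}\geq1$ gives $n_{\kappa}\geq Q_{\kappa}/\pi$. With (\ref{Qstar}),
\begin{equation}
Q_{1}+(\kappa-1)Q_{\kappa}<Q^{\ast},\qquad Q_{\kappa}<1/2 .
\label{QQ}
\end{equation}

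Put $\alpha=m(\kappa-m)/(\kappa-1)$ and $\beta=m(m-1)/[\kappa(\kappa-1)]$. Since $\varepsilon_{1}(Q_{1})=0$ and $\varepsilon_{\kappa}(Q_{\kappa})\geq0$, the combination
\[
E=\varepsilon_{m}(0)-\alpha\varepsilon_{1}(Q_{1})-\beta\varepsilon_{\kappa}(Q_{\kappa})
\]
is nonpositive. The coefficients are chosen so that $\mu$ and $\Delta$ cancel. With $\psi=a_{\kappa-1}\ast\varphi_{\kappa}$, equation (\ref{TBA}) gives
\begin{align}
E={}&\frac{\beta\kappa(\kappa^{2}-1)-m(m^{2}-1)}{3}-\alpha Q_{1}^{2}+a_{m-1}\ast\varphi_{1}(0)-\beta a_{\kappa-1}\ast\varphi_{1}(Q_{\kappa})\nonumber\\
&-\beta\kappa Q_{\kappa}^{2}+K_{m\kappa}\ast\varphi_{\kappa}(0)-\alpha\psi(Q_{1})-\beta K_{\kappa\kappa}\ast\varphi_{\kappa}(Q_{\kappa}).
\label{E}
\end{align}

By (\ref{bounds}), $\Phi=\int\varphi_{\kappa}dk\leq4\kappa Q_{\kappa}^{3}/3$. We also have
\[
0\leq\psi\leq\frac{\Phi}{\pi(\kappa-1)},\qquad
K_{\kappa\kappa}\leq\frac{1}{2\pi}\sum_{i=1}^{\kappa-1}\frac1i\leq\frac{\kappa}{4\pi},
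\]
and $Q_{1}^{2}-k^{2}-\max\psi\leq\varphi_{1}\leq Q_{1}^{2}-k^{2}$ for $|k|\leq Q_{1}$. A convolution of symmetric decreasing functions is largest at the origin. The first line of (\ref{E}) is therefore at least $\frac12m(m-1)(D_{\kappa}-D_{m})(Q_{1})-\max\psi$.

We drop the positive term containing $K_{m\kappa}$ and use $2(1+\alpha)\leq3m(m-1)$. This gives
\begin{equation}
\frac{2E}{m(m-1)}\geq(D_{\kappa}-D_{m})(Q_{1})-\frac{2Q_{\kappa}^{2}}{\kappa-1}-\frac{14\kappa Q_{\kappa}^{3}}{3\pi(\kappa-1)}
\geq(D_{\kappa}-D_{m})(Q_{1})-\frac43Q_{\kappa},
\end{equation}
where the last step uses $Q_{\kappa}<1/2$ and $\kappa\geq3$. On the other hand, the convexity of $D_{m}$, the concavity of $F$, and equations (\ref{Qstar}) and (\ref{QQ}) give
\begin{equation}
(D_{\kappa}-D_{m})(Q_{1})\geq\frac{F(Q_{1})}{\kappa-2}\geq\frac23\left(1-\frac{Q_{1}}{Q^{\ast}}\right)>\frac43Q_{\kappa}.
\end{equation}
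Thus $E>0$, a contradiction. We have proved the following.

\medskip\noindent\textbf{Result 3.} \emph{For pure Zeeman splitting at fixed density, the phase is $\{\kappa\}$ if and only if $H_{1}\leq H_{1}^{c1}$, and $\{1\}$ if and only if $H_{1}\geq H_{1}^{c2}$. These fields are given by (\ref{Hc1}) and (\ref{Hc2}) at every coupling. For $\kappa\geq3$, the only phase between them is $\{1,\kappa\}$ if and only if}
\begin{equation}
|\gamma|\geq\gamma_{\kappa}^{\ast}=2\pi/Q^{\ast},
\label{gstar}
\end{equation}
\emph{where $Q^{\ast}$ is the positive root of (\ref{F}). For $|\gamma|<\gamma_{\kappa}^{\ast}$, saturation is reached from the phase $\{1,2\}$.}
\medskip

Equation (\ref{F}) gives $\gamma_{3}^{\ast}\approx6.5$ and $\gamma_{4}^{\ast}\approx5.3$. Since $0\leq J\leq4Q/\pi$, we have $(Q^{\ast})^{2}=2\kappa/3+O(\sqrt{\kappa})$ and $\gamma_{\kappa}^{\ast}\sim\pi\sqrt{6/\kappa}$. For many components, the three-phase picture thus persists to weak coupling.

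\subsection{Magnetization near the transitions}

For two components, the linear onset at fixed density is known from the Bethe ansatz \cite{WP,Guan2007} and from an effective field theory \cite{VMS}. The same mechanism works for all $\kappa$, because the dressed charge is positive in every band. In this subsection the spacings $\Delta_{m}>0$ are arbitrary.

Fix $n>0$ and fields $H^{0}$. Let $\mathcal{S}$ be the set of occupied bands and $\mathcal{Z}$ the set of bands with $\varepsilon_{m}(0)=0$. The other bands stay empty nearby.

Treat the $Q_{m}$ with $m\in\mathcal{S}\cup\mathcal{Z}$ as independent variables in the linear form of (\ref{TBA}). After rescaling each sea to $[-1,1]$, the equation is analytic in these variables, including at $Q_{m}=0$. It is invertible at the base point by (\ref{Ainv}). Since $\varepsilon_{q}(Q_{q})=0$ there, moving a Fermi point does not change the functions $\varepsilon_{m}$ to first order. The first order variations are therefore
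\begin{equation}
\delta[\varepsilon_{m}(Q_{m})]=\varepsilon_{m}'(Q_{m})\delta Q_{m}-\xi_{m}(Q_{m})\delta\mu+O(\delta H),\qquad
\pi\,\delta n=\sum_{m}\xi_{m}(Q_{m})^{2}\delta Q_{m}.
\label{var}
\end{equation}
Here $\varepsilon_{m}'(Q_{m})$ is positive on $\mathcal{S}$ and zero on $\mathcal{Z}$. Put
\[
\chi=\sum_{q\in\mathcal{S}}\frac{\xi_{q}(Q_{q})^{3}}{\pi\varepsilon_{q}'(Q_{q})}>0 .
\]

For the true solution at fixed $n$, let $d=|\delta\mu|+\sum|\delta Q_{m}|$, which tends to zero with $\delta H$. If no band in $\mathcal{Z}$ becomes occupied, (\ref{var}) gives $\chi\delta\mu=O(|\delta H|+d^{2})$. If one does, its Fermi condition gives $\xi_{m}(0)\delta\mu=O(|\delta H|+d^{2})$.

In either case the same bound holds for $\delta Q_{q}$ with $q\in\mathcal{S}$. The condition $\delta n=0$ then gives it for $\sum_{m\in\mathcal{Z}}\xi_{m}(0)^{2}Q_{m}$, whose terms are all nonnegative. Hence $d=O(|\delta H|)$.

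Finally, let $\mathcal{Z}=\{m\}$ and move along a line $H^{0}+\tau\dot{H}$. By (\ref{var}) and the implicit function theorem, there are two analytic branches at fixed $n$, one with $Q_{m}=0$ and one with $\varepsilon_{m}(Q_{m})=0$. The true solution lies on one of them.

Write $\varepsilon_{m}(0)=\dot{\varepsilon}\tau+O(\tau^{2})$ on the first branch. To first order, the chemical potential on the second branch exceeds that on the first by $\dot{\varepsilon}\tau/\xi_{m}(0)$. The density constraint then gives $Q_{m}=-\pi\chi\dot{\varepsilon}\tau/\xi_{m}(0)^{3}$. If $\dot{\varepsilon}\neq0$, the first branch is admissible only for $\dot{\varepsilon}\tau\geq0$ and the second only for $\dot{\varepsilon}\tau\leq0$. Using $n_{m}=\xi_{m}(0)Q_{m}/\pi+O(\tau^{2})$, we obtain the last result.

\medskip\noindent\textbf{Result 4.} \emph{At fixed density and any coupling, $n_{m}(H)-n_{m}(H^{0})=O(|H-H^{0}|)$ for all $m$ at every point $H^{0}$, including points where several bands are critical. When the boundary of a single band $m$ is crossed with $\dot{\varepsilon}\neq0$, all densities are analytic on each side up to the boundary, and}
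\begin{equation}
n_{m}=\frac{\chi}{\xi_{m}(0)^{2}}\max(-\dot{\varepsilon}\tau,0)+O(\tau^{2}).
\label{linear}
\end{equation}
\medskip

The magnetization is a linear combination of the $n_{m}$, so it has no square-root onset at fixed density. At $H_{1}^{c1}$ and strong coupling, $\chi\approx\kappa^{4}/(2\pi^{2}n)$ and $\xi_{1}(0)\approx1$. Equation (\ref{linear}) then reproduces the leading slope found in Ref.~\cite{LGB}.

\section{Conclusion}

We have determined which bound states coexist in the ground state of 1D attractive $SU(\kappa)$ fermions with pure Zeeman splitting, for all $\kappa$ and all couplings. The key results are the ordering (\ref{uni}) of the thresholds, the list (\ref{S}) with $t\leq j+1$ and its count (\ref{count}), the critical fields (\ref{Hc1}) and (\ref{Hc2}), and the sharp criterion (\ref{gstar}). They contain the strong coupling picture of Ref.~\cite{LGB} as a limit, and they extend the numerical phase diagrams of Ref.~\cite{SZ} to a classification for every $\kappa$.

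In a trap, the local chemical potential decreases from the center to the edge. Within the local density approximation, Result 1 then constrains the shell structure. Moving outward, the interval of absent cluster sizes can only grow at its ends. The threshold $\gamma_{\kappa}^{\ast}$ can be tested by checking whether pairs or $\kappa$-clusters are the last bound states to survive before saturation.

Two questions are not addressed here. We have not shown that the region occupied by each phase is connected, which would follow if two threshold curves crossed at most once. We have also not treated positive temperature, where the spin strings must be retained.

\end{document}
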